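\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sfc}{sf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Pólya certificates of logarithmic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

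\begin{document}

\begin{abstract}
Pólya's theorem and its toric extensions prove that a polynomial is positive on the positive orthant by writing it without minus signs. The resulting expressions grow like a power of $1/\eps$, where $\eps$ is the relative distance to the boundary of the copositive cone. We show that they become exponentially shorter when intermediate results may be reused. For a fixed support, the smallest subtraction-free circuit of every strictly copositive polynomial has size of order $\log(2/\eps)$. For a fixed number of variables, its size is polynomial in the number of terms, the logarithm of the degree and $\log(1/\eps)$. We also obtain a Positivstellensatz of the same size for sparse systems of inequalities, and short certificates for Symanzik polynomials near thresholds.
\end{abstract}

\maketitle

\section{Introduction}

The simplest reason for a function to be positive on $\RR^n_{>0}$ is that it can be written without subtraction. Pólya \cite{Polya} showed that this reason always applies to a form $f$ that is positive on $\RR^n_{\geq 0}\setminus\{0\}$, because $(t_1+\dots+t_n)^Nf$ has positive coefficients for large $N$. Handelman \cite{Handelman} determined all Laurent polynomials that are quotients of two polynomials with nonnegative coefficients, see also \cite{DeAngelisTuncel}. Baldi, Sinn, Telek and Weigert \cite{BSTW} approached sparse polynomials through toric geometry. Let $\cC_A$ be the cone of Laurent polynomials supported in $A\subseteq\ZZ^n$ that are nonnegative on $\RR^n_{>0}$. Its interior points are called \emph{strictly $A$-copositive}, and they are certified by powers of $\sum_{a\in A}t^a$ \cite[Theorem 3.6]{BSTW}.

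The weakness of all these certificates is their size. The bound of Powers and Reznick \cite{PowersReznick} on $N$ is proportional to the reciprocal of the minimum of $f$ on the simplex, and so it is exponential in the bit length of the coefficients. No other multiplier avoids this exponential growth of the degree (Proposition~\ref{prop:degree}). Putinar's certificates also need, in the worst case, a degree that is a power of the reciprocal minimum \cite{Blomenhofer}. Sparse polynomials suffer a second exponential loss, since an exponent $d$ takes only $\log d$ bits to write down. In one variable, Boudaoud, Caruso and Roy \cite{BoudaoudCarusoRoy} used subdivision to obtain certificates of size polynomial in the degree and the bit length. Subdivision also gives certificates in several variables, see e.g.\ \cite{Ahmadi}, but the size bounds known to us there are again powers of the reciprocal minimum.

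In this paper, we keep the principle of Pólya's method and stop expanding the products. A \emph{subtraction-free circuit} is a finite sequence of rational functions, called \emph{gates}. Each gate is a variable, a positive constant, or the sum, product or quotient of two earlier gates. The \emph{subtraction-free complexity} $\sfc(f)$ is the least number of gates in such a circuit that contains $f$. We compare it with the \emph{margin} of $f=\sum_a c_at^a$, defined by
\[
\eps(f)\coloneqq\inf_{t\in\RR^n_{>0}}\frac{f(t)}{|f|(t)},\qquad\text{where}\quad |f|\coloneqq\sum_a|c_a|\,t^a .
\]
For copositive $f$, this is the largest relative perturbation of the coefficients that cannot destroy copositivity. Our first main result removes both exponential losses.

\begin{theoremintro}[see Theorems~\ref{thm:lower} and~\ref{thm:sparse}]\label{thm:A}
For every $n$ there is a constant $C(n)$ with the following property. Let $f$ be a strictly $A$-copositive Laurent polynomial with support $A\subseteq\ZZ^n$. Let $m=|A|\ge2$, and let $d$ be the largest absolute value of an exponent in $f$. Then
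\[
\max\Big\{\log d,\ \frac1m\log\frac1{\eps(f)}-3\log m-3\Big\}\ \le\ \sfc(f)\ \le\ \Big(m+\log\frac{d}{\eps(f)}\Big)^{C(n)} .
\]
\end{theoremintro}

Both bounds hold for each individual $f$. Thus, in fixed dimension, the quantities $m+\sfc(f)$ and $m+\log(d/\eps(f))$ are polynomially equivalent. The upper bound does not rely on information hidden in real constants. For integer coefficients, the only constant needed is $1$, at a cost polynomial in their bit length (Theorem~\ref{thm:rational}). In particular, an integer polynomial in a fixed number of variables that can be written without subtraction at all has a circuit of size polynomial in its degree and bit length.

Subtraction-free complexity was studied by Fomin, Grigoriev and Koshevoy \cite{FGK}. They separated it exponentially from ordinary circuit complexity, using polynomials with a very small minimum \cite[Section 8]{FGK}. Theorem~\ref{thm:A} provides a converse. For polynomials given by their list of terms, in fixed dimension, a small margin is the only possible cause of such a gap. When the support is fixed, we can determine the exact order of growth.

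\begin{theoremintro}[see Theorem~\ref{thm:fixed}]\label{thm:B}
For every finite set $A\subseteq\ZZ^n$ there are constants $c_A,C_A>0$ such that every strictly $A$-copositive $f$ with support $A$ satisfies
\[
c_A\log\frac2{\eps(f)}\ \le\ \sfc(f)\ \le\ C_A\log\frac2{\eps(f)} .
\]
\end{theoremintro}

The upper bound in Theorem~\ref{thm:A} is the case $s=1$ of the following Positivstellensatz. It certifies that a sparse system $f_1\le0,\dots,f_s\le0$ has no positive solution.

\begin{theoremintro}[see Theorem~\ref{thm:sparse}]\label{thm:C}
Let $f_1,\dots,f_s$ be nonzero Laurent polynomials with $m$ terms in total and exponents in $[-d,d]^n$, where $d\ge1$, and let $0<\eps\le1$. Suppose that for every $t\in\RR^n_{>0}$ there is an $i$ with $f_i(t)\ge\eps|f_i|(t)$. Then there is an identity
\[
h_1f_1+\dots+h_sf_s=h_0\neq0,
\]
in which each $h_i$ is zero or satisfies $\sfc(h_i)\le(m+\log(2d/\eps))^{C(n)}$.
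\end{theoremintro}

The proofs start from a subtraction-free form of Heron's iteration, which splits a function into approximate positive and negative parts at logarithmic cost. This allows a circuit to make case distinctions. We use them first to cut the orthant into polynomially many polyhedral cells in logarithmic coordinates. On each cell, the relevant monomials are close to polynomials of small degree. We then cut each cell into polynomially many curved pieces, on which positivity can be read off from a Taylor series. The curved pieces are a variant of Yomdin's analytic parametrizations \cite{Yomdin} and of the complex cells of Binyamini and Novikov \cite{BinyaminiNovikov}, from whom we also take the use of functions omitting two values. We prove the version that we need. Positivstellensatz certificates written as circuits appear in \cite{AGHT}, where squares of differences are allowed. The removal of subtractions after a perturbation is studied, for circuits without division, in \cite{Hrubes}.

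Our results concern the size of certificates, and we do not analyze the cost of finding them. The exponent $C(n)$ produced by the proof grows exponentially with $n$.

\medskip
\paragraph{\textbf{Application to Feynman integrals.}}
Borinsky's convergence criterion \cite[Theorem 3]{Borinsky} asks for strict copositivity of the second Symanzik polynomial. Pólya certificates for this condition were given in \cite{SturmfelsTelek} for massive particles, and in \cite{BSTW} in general. They become very large near a threshold. Theorem~\ref{thm:B} replaces them, for every diagram and every choice of masses, by certificates whose size is logarithmic in the reciprocal distance to the threshold.

\medskip
\paragraph{\textbf{Organization.}}
Section~\ref{sec:calculus} proves the lower bounds and sets up rules for building circuits. Section~\ref{sec:fixed} contains the proof of Theorem~\ref{thm:B}. Section~\ref{sec:charts} treats dense polynomials on a cube, and Section~\ref{sec:sparse} reduces the sparse case to this one. Section~\ref{sec:examples} shows by examples that the hypotheses are needed, and Section~\ref{sec:symanzik} returns to Symanzik polynomials.

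\medskip
\paragraph{\textbf{Notation.}}
We use $\log$ for the binary and $\ln$ for the natural logarithm. The norm $\|F\|$ of a polynomial or power series is the sum of the absolute values of its coefficients. It is submultiplicative.

\section{Subtraction-free certificates}\label{sec:calculus}

\subsection{The margin and lower bounds}
Let $f=\sum_{a\in A}c_at^a$ have support $A$. If $\eps(f)>0$, then changing each $c_a$ by at most $\eps(f)|c_a|$ keeps $f$ in $\cC_A$. Conversely, if $f$ is an interior point of $\cC_A$, then $f-\eps|f|\in\cC_A$ for some $\eps>0$. Hence $f$ is strictly $A$-copositive if and only if $\eps(f)>0$. The next result bounds the margin in terms of the degree of any certificate. Its proof is an interpolation argument in the style of Turán's power sum method \cite{Turan}.

\begin{proposition}\label{prop:degree}
Let $f$ have $m\ge2$ terms. Suppose that $f=P/Q$, where $P$ and $Q$ are polynomials of degree at most $D$ with nonnegative coefficients. Then $\eps(f)>0$ and
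\[
1/\eps(f)\le e\,m\,(5m^3D)^{m-1}.
\]
\end{proposition}

\begin{proof}
A hyperplane contains at most a fraction $m^{-2}$ of the grid $\{1,\dots,m^2\}^n$. So there is a point $w$ of the grid for which the integers $k_a=w\cdot a$, $a\in A$, are distinct. Fix $t\in\RR^n_{>0}$ and put
\[
\phi(x)=f(t_1e^{w_1x},\dots,t_ne^{w_nx})=\sum_{a\in A}c_at^ae^{k_ax}.
\]
The logarithmic derivatives of $P$ and $Q$ along this curve lie in $[0,m^2D]$. Therefore $|\phi'/\phi|\le m^2D$. Letting $x\to\pm\infty$, we also get $|k_a|\le m^2D$.

Let $h=1/(m^3D)$. Then $0<\phi(jh)\le e\,\phi(0)$ for $0\le j<m$. The numbers $z_a=e^{k_ah}$ lie in $[e^{-1/2},e^{1/2}]$ and differ pairwise by at least $he^{-1/2}$. Hence the Lagrange polynomial
\[
\sum_{j<m}l_jz^j=\prod_{b\ne a}\frac{z-z_b}{z_a-z_b}
\]
has norm at most $(5/h)^{m-1}$. Since $c_at^a=\sum_jl_j\phi(jh)$, we obtain $|c_a|t^a\le e\,(5/h)^{m-1}f(t)$. Now sum over $a$.
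\end{proof}

\begin{theorem}\label{thm:lower}
Let $f$ have $m\ge2$ terms, let $d$ be the largest absolute value of an exponent, and suppose that $\sfc(f)$ is finite. Then $f$ is strictly $\supp(f)$-copositive, and
\[
\log d\le\sfc(f),\qquad \log(1/\eps(f))\le m\,(\sfc(f)+3\log m+3).
\]
\end{theorem}

\begin{proof}
As in \cite[Lemma 8.1]{FGK}, induction shows that the $j$-th gate is a quotient of two polynomials of degree at most $2^j$ with nonnegative coefficients. So Proposition~\ref{prop:degree} applies with $D=2^{\sfc(f)}$. Moreover, all exponents of $f=P/Q$ lie in $[-D,D]$.
\end{proof}

\begin{example}\label{ex:running}
Let $f=x^2-c_0xy+y^2$ with $0<c_0<2$, so that $\eps(f)=(2-c_0)/(2+c_0)$. By Proposition~\ref{prop:degree}, every expanded certificate has degree at least a constant times $\eps(f)^{-1/2}$. On the other hand, put $c_{j+1}=c_j^2-2$ and let $k$ be the first index with $c_k\le0$. The classical root-squaring identity gives
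\begin{equation}\label{eq:doubling}
f=\frac{x^{2^{k+1}}+|c_k|(xy)^{2^k}+y^{2^{k+1}}}{\prod_{j<k}\big(x^{2^{j+1}}+c_j(xy)^{2^j}+y^{2^{j+1}}\big)} .
\end{equation}
If $c_0=2\cos\alpha$, then $c_j=2\cos(2^j\alpha)$. So \eqref{eq:doubling} is a circuit with $O(\log(2/\eps(f)))$ gates.
\end{example}

\subsection{Inequalities inside a circuit}
In each of the proofs below, we build one circuit by appending gates to it. A rational function is \emph{available} if it is zero or is one of the gates built so far. For rational functions $a$ and $b$ we write
\[
a\preceq b\quad\text{if $b-a$ is available.}
\]
A conclusion holds \emph{at cost $N$} if it becomes true after $N$ gates are appended. Costs add up, because gates are never recomputed. At cost $O(1)$, two relations can be added or chained, and a relation can be multiplied or divided by a nonzero available function.

A \emph{weight} is a function $w$ with $0\preceq w\preceq1$. Products of weights are weights, because $1-ww'=(1-w)+w(1-w')$. A \emph{partition of unity} is a family of available functions with sum $1$. Its members are weights. For a weight $\psi$ and a number $\delta>0$, we write
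\[
a\le_{\psi,\delta}b\quad\text{if}\quad\psi\,(a-b)\preceq\delta ,
\]
and $a=_{\psi,\delta}b$ if this holds in both directions. One should think of $\psi$ as the indicator function of a case, and of $\delta$ as an error. The following rules will be used throughout.

\begin{enumerate}
\item[(R1)] Relations with the same $\psi$ can be added and chained, and their errors add up. The relation $a\preceq b+\delta$ implies $a\le_{\psi,\delta}b$.
\item[(R2)] If $a\le_{\psi,\delta}b$ and $w$ is a weight, then $wa\le_{\psi,\delta}wb$ and $a\le_{\psi w,\delta}b$.
\item[(R3)] If $F$ is a polynomial and $u$ is a tuple of weights, then $\pm F(u)\preceq\|F\|$. The cost is polynomial in the degree and the number of terms of $F$.
\item[(R4)] If $a=_{\psi,\delta}b$ and $\pm c\preceq B$ for a constant $B$, then $ca=_{\psi,B\delta}cb$.
\end{enumerate}
Rules (R1) and (R2) are immediate, and (R3) holds because each $u^\alpha$ is a weight. For (R4), apply the identity $2(B\delta-cx)=(B-c)(\delta+x)+(B+c)(\delta-x)$ to $x=\pm\psi(a-b)$.

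The next lemma is the source of the exponential saving.

\begin{lemma}\label{lem:split}
Let $B\ge1$ and $0<\eta\le1/2$, and let $v$ be a rational function with $\pm v\preceq B$. At cost $O(\log(B/\eta))$, there are nonzero available functions $p,q$ and a weight $\chi$ such that
\[
v=p-q,\qquad \chi q\preceq\eta,\qquad(1-\chi)p\preceq\eta,\qquad 0\preceq v^2+2\eta^2 .
\]
\end{lemma}

\begin{proof}
Start with $p=v+2B$ and $q=2B$, so that $pq\preceq6B^2$. Replace $p$ and $q$ by
\[
p'=\frac{p^2}{p+q},\qquad q'=\frac{q^2}{p+q}.
\]
Then $p'-q'=p-q$. We also have $p'q'\preceq pq/2$, because
\[
\frac{pq}2-p'q'=\frac{pq\,(p^2+q^2)}{2(p+q)^2}.
\]
After $O(\log(B/\eta))$ such steps we have $pq\preceq\eta^2$. Then $v^2+2\eta^2=p^2+q^2+2(\eta^2-pq)$ is available. Put $\chi=(p+\eta)/(p+q+2\eta)$. We have
\[
\eta-\chi q=\frac{\eta p+\eta^2+(\eta^2-pq)}{p+q+2\eta},
\]
and the bound on $(1-\chi)p$ is symmetric.
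\end{proof}

\begin{lemma}\label{lem:subdivide}
Let $B,\eta$ be as above, let $y$ be a weight, and let $a_0=0,a_1,\dots,a_r=1$ be rational functions with $\pm a_j\preceq B$. At a cost polynomial in $r$ and $\log(B/\eta)$, there are a partition of unity $\psi_1,\dots,\psi_r$ and weights $w_1,\dots,w_r$ such that
\[
y=_{\psi_j,\eta}(1-w_j)a_{j-1}+w_ja_j\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
For $0<j<r$, apply Lemma~\ref{lem:split} to $y-a_j$ to get $p_j,q_j,\chi_j$. At the two ends, put $(p_0,q_0)=(y+\eta,\eta)$, $(p_r,q_r)=(\eta,1-y+\eta)$ and $\chi_r=0$. Then $y-a_j=p_j-q_j$ for all $j$. The functions $\psi_j=\chi_1\cdots\chi_{j-1}(1-\chi_j)$ form a partition of unity, with $\psi_jq_{j-1}\preceq\eta$ and $\psi_jp_j\preceq\eta$. For $w_j=p_{j-1}/(p_{j-1}+q_j)$ we have
\[
y-(1-w_j)a_{j-1}-w_ja_j=w_jp_j-(1-w_j)q_{j-1}.
\]
Multiplying by $\psi_j$ gives the claim.
\end{proof}

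\section{Pólya's theorem for a fixed support}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:B}. By Lemma~\ref{lem:split}, a square is almost available. This lets us convert sums of squares into circuits.

\begin{proposition}\label{prop:cube}
Fix $m$ and $D$. Let $0<\delta\le1/2$, and let $F\in\RR[y_1,\dots,y_m]$ satisfy $\deg F\le D$, $\|F\|\le1$ and $F\ge\delta$ on $[0,1]^m$. For any weights $w_1,\dots,w_m$, the function $F(w)$ is available at cost $O_{m,D}(\log(1/\delta))$.
\end{proposition}

\begin{proof}
Let $T_k$ be the set of polynomials $\sum_b b\,v^\top Q_bv$. Here $b$ runs over the products of distinct elements of $\{y_1,1-y_1,\dots,y_m,1-y_m\}$, the vector $v$ lists the monomials of degree at most $k$, and the matrices $Q_b$ are positive semidefinite. We call $\sum_b\operatorname{tr}Q_b$ the \emph{height} of such a representation.

We use the Positivstellensatz \cite{Stengle} with a uniform degree bound \cite{LPR}. It gives $k_0=k_0(m,D)$ such that every $G$ of degree at most $D$ that is positive on $[0,1]^m$ satisfies $\sigma_1G=1+\sigma_2$ with $\sigma_1,\sigma_2\in T_{k_0}$. It follows that $(1+\sigma_1+\sigma_2)G=1+\sigma_2+\sigma_1G^2$.

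We claim that, for some $k=k(m,D)$, every $F$ as in the statement satisfies
\begin{equation}\label{eq:stengle}
(1+\sigma)(F-\delta/4)=\sigma',\qquad\sigma,\sigma'\in T_k,
\end{equation}
with heights bounded in terms of $m,D,\delta$. The set of these $F$ is compact, so it suffices to show this near one of them, say $F_0$. Taking $G=F_0-\delta/2$ gives an identity $(1+\sigma)(F_0-\delta/2)=\sigma''$. Let $\|F-F_0\|\le\delta/4$. Then $E=F-F_0+\delta/4$ is a combination, with coefficients in $[0,1]$, of the polynomials $1$ and $1\pm y^\alpha$ with $|\alpha|\le D$, all of which lie in $T_D$. So \eqref{eq:stengle} holds with $\sigma'=\sigma''+(1+\sigma)E$, and the claim follows.

Let $H(\delta)$ be the supremum over $F$ of the infimum of the total height in \eqref{eq:stengle}. This function is finite and semialgebraic. Hence there are $C$ and $\delta_0>0$ with $H(\delta)<\delta^{-C}$ for $\delta\le\delta_0$ \cite[Proposition 2.6.1]{BCR}. We may assume that $\delta\le\delta_0$. After diagonalizing the $Q_b$, both $\sigma$ and $\sigma'$ are sums of boundedly many terms $bg^2$ with $\|g\|\le\delta^{-O(1)}$. Each $b(w)$ is a weight. By (R3) and Lemma~\ref{lem:split}, the functions $\sigma(w)+\delta/8$ and $\sigma'(w)+\delta/8$ are available at cost $O(\log(1/\delta))$. So is
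\[
F(w)=\frac{\big(\sigma'(w)+\frac\delta8\big)+\frac\delta4\big(\sigma(w)+\frac12\big)}{1+\sigma(w)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fixed}
For every finite $A\subseteq\ZZ^n$ there are $c_A,C_A>0$ such that every $f$ with support $A$ and margin $\eps>0$ satisfies $c_A\log(2/\eps)\le\sfc(f)\le C_A\log(2/\eps)$.
\end{theorem}

\begin{proof}
Let $m=|A|$. The case $m=1$ is trivial. The lower bound follows from Theorem~\ref{thm:lower} and $\sfc(f)\ge1$.

For the upper bound, the weights $w_a=|c_a|t^a/|f|$ are available at cost $O_A(1)$. We have $f/|f|=\ell(w)$, where $\ell(y)=\sum_a\sign(c_a)y_a$. Consider the space of $\gamma\in\RR^A$ with $\sum\gamma_a=0$ and $\sum\gamma_aa=0$. Let $\mathcal B$ be a finite set of nonzero integer vectors in this space that contains generators for its intersection with each closed orthant. Write $\gamma\in\mathcal B$ as $\alpha-\beta$, where $\alpha,\beta\ge0$ have disjoint supports. Let $k\ge1$ bound all the numbers $|\alpha|=|\beta|$. Put
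\[
h_0(y)=\sum_ay_a-1,\qquad h_\gamma(y)=\mu y^\alpha-\mu'y^\beta,
\]
where $(\mu,\mu')$ is the multiple of $(\prod|c_a|^{-\alpha_a},\prod|c_a|^{-\beta_a})$ whose larger entry is $1$. All these polynomials vanish at $w$.

Let $\rho=\eps/(8m)$. We claim that $\ell(y)\ge\eps/4$ at every $y\in[0,1]^A$ at which $|h_0|$ and all $|h_\gamma|$ are at most $\rho^{k+1}$. To see this, put $Y_a=\max(y_a,\rho)$. We look for $\lambda>0$ and $t\in\RR^n_{>0}$ such that the numbers $z_a=\lambda|c_a|t^a$ satisfy
\[
z_a\le Y_a\ \text{ for all }a,\qquad z_a\ge(1-\rho)y_a\ \text{ whenever }y_a\ge\rho .
\]
These are linear inequalities in $\ln\lambda$ and the $\ln t_i$. Suppose that they have no solution. Farkas' lemma gives multipliers $\alpha$ for the lower bounds and $\beta$ for the upper bounds. Each lower bound is below the corresponding upper bound, so we may cancel common support. By linearity, we may then take $\gamma=\alpha-\beta\in\mathcal B$. The resulting inequality is
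\[
(1-\rho)^{|\alpha|}\mu y^\alpha>\mu'Y^\beta,
\]
with $y_a\ge\rho$ on the support of $\alpha$. It gives $\mu y^\alpha\ge\max(\mu,\mu')\rho^k=\rho^k$, and then $h_\gamma(y)>\rho\mu y^\alpha\ge\rho^{k+1}$. This is a contradiction, so $z$ exists. We have $|z_a-y_a|\le\rho$ for all $a$, and $\ell(z)=\lambda f(t)\ge\eps\sum_az_a\ge\eps(1/2-m\rho)$. Therefore $\ell(y)\ge\eps/2-2m\rho=\eps/4$, as claimed.

It follows that the polynomial
\[
F=\ell+(m+1)\rho^{-2k-2}\Big(h_0^2+\sum_{\gamma\in\mathcal B}h_\gamma^2\Big)
\]
is at least $\eps/4$ on the whole cube. Its degree is at most $2k$, and $\|F\|=O_A(\eps^{-2k-2})$. We apply Proposition~\ref{prop:cube} to $F/\|F\|$ and use $f=|f|\,F(w)$.
\end{proof}

\section{Pólya's theorem via analytic charts}\label{sec:charts}

The proof of Proposition~\ref{prop:cube} gives no useful dependence on the degree. In this section, we replace the Positivstellensatz by a subdivision of the cube into curved pieces. From now on, implied constants depend only on the dimension.

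\subsection{Covers of the cube}
Let $U_k=\{u\in\CC^k\mid |u_i|<4\text{ for all }i\}$. A holomorphic function on $U_k$ is \emph{real} if its Taylor coefficients at $0$ are real. If $|F|\le M$ on $U_k$, then Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
\|F\|\le(4/3)^kM,\qquad\|F-\widetilde F\|\le2^{k-K}M,
\end{equation}
where $\widetilde F$ is the Taylor polynomial of degree $K$. A \emph{chart} is a map $\Phi\colon U_k\to\CC^k$ whose components are real, holomorphic and bounded by $2$.

\begin{definition}\label{def:cover}
A \emph{$\delta$-cover} of $[0,1]^0$ consists of the single trivial chart. A $\delta$-cover of $[0,1]^k$ is obtained from a $\delta$-cover of $[0,1]^{k-1}$ as follows. For each of its charts $\Phi$, choose real holomorphic \emph{walls} $a_0=0,a_1,\dots,a_r=1$ on $U_{k-1}$ that are bounded by $2$ and map $[0,1]^{k-1}$ into $[0,1]$. Then replace $\Phi$ by $r$ charts $(\Phi(u),\phi_j(u,u_k))$ such that
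\[
|\phi_j-(1-u_k)a_{j-1}-u_ka_j|\le\delta\quad\text{on }U_k .
\]
\end{definition}

Each chart of a $\delta$-cover maps $[0,1]^k$ into $[-\delta,1+\delta]^k$. Charts need not be injective. Let $R\ge4$ be an integer. The \emph{$R$-pieces} of a map $h$ on $U_k$ are the maps $u\mapsto h((l+u)/R)$ with $l\in\{0,\dots,R-1\}^k$. Replacing all charts of a $\delta$-cover by their $R$-pieces gives a $\delta$-cover again. This follows by induction on $k$, using as walls the pieces of the functions $a_{j-1}+\frac iR(a_j-a_{j-1})$. We call this operation \emph{refining}.

Let $0<\omega,\tau\le1/10$. We say that a function $h$ on $U_k$ is \emph{steady} if
\[
|h|\ge10\ \text{ on }U_k\qquad\text{or}\qquad|h-h(0)|\le\omega\,(|h(0)|+\tau)\ \text{ on }U_k .
\]

\begin{lemma}\label{lem:steady}
There is an integer $R=O(\omega^{-1}\log(1/(\omega\tau)))$ with the following property. If $h$ is holomorphic on $U_k$ and omits the values $0$ and $1$, then all its $R$-pieces are steady.
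\end{lemma}

\begin{proof}
Landau's theorem, in the form given in \cite{Hempel}, says that a holomorphic function $g$ on the unit disc that omits $0$ and $1$ satisfies $|g'(0)|\le2|g(0)|\,(|\ln|g(0)||+5)$. Let $x_0=l/R$ and $x=(l+u)/R$. The segment between these points lies in the polydisc of radius $2$ and has length less than $4/R$ in the maximum norm. By Landau's theorem, the derivative of $\ln h$ along it is at most $2(|\ln|h||+5)$ in modulus. With $\lambda=\ln|h(x_0)|$, Gronwall's inequality gives
\[
|\ln h(x)-\ln h(x_0)|\le(|\lambda|+5)(e^{8/R}-1).
\]
Put $\Lambda=\ln(10/(\omega\tau))>5$, and choose $R$ with $e^{8/R}-1\le\omega/(10\Lambda)$. If $|\lambda|\le4\Lambda$, the right-hand side is at most $\omega/2$, so $|h(x)-h(x_0)|\le\omega|h(x_0)|$. Otherwise it is at most $|\lambda|/2$. Then either $|h|\ge10$ on the whole piece, or $|h|\le\omega\tau/2$ on the whole piece.
\end{proof}

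\begin{proposition}\label{prop:cover}
Let $H\in\RR[y_1,\dots,y_k]$ be nonzero of degree at most $D$, where $D\ge2$, and let $0<\delta\le1/2$. There is a $\delta$-cover of $[0,1]^k$ with $(D+\log(1/\delta))^{O(1)}$ charts $\Phi$ such that no $H\circ\Phi$ has a zero in $U_k$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $y=(y',y_k)$. We may replace $H$ by the product of the distinct irreducible factors of $y_k(1-y_k)H$. Let $N$ be its degree in $y_k$, so that $2\le N\le D+2$. Let $b(y')$ be its leading coefficient, and let $\xi_1,\dots,\xi_N$ be its roots in an algebraic closure of $\RR(y')$.

\emph{Step 1: the base.} Let $H_1$ be the product of those elements
\[
b\cdot\big(\tfrac12(\xi_i+\xi_j-\xi_l-\xi_p)-c\big),\qquad 1\le i,j,l,p\le N,\quad c\in\{0,1\},
\]
that are nonzero. It is Galois invariant and integral over $\RR[y']$, so it is a nonzero polynomial. The monic equation of the $b\xi_i$ shows that they grow at most like $|y'|^{D+2}$. Hence $\deg H_1\le2N^4(D+2)$. Apply the induction hypothesis to the product of $b$, $H_1$ and the discriminant of $H$ in $y_k$.

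Let $\Phi$ be one of the resulting charts. Since $U_{k-1}$ is simply connected, the roots of $H(\Phi(u),\cdot)$ are holomorphic functions $r_1,\dots,r_N$ on $U_{k-1}$. Let $\mathcal H$ be the set of functions $\frac12(r_i+r_j-r_l-r_p)$. Near any point $\Phi(u)$, the $\xi_i$ can be identified with the germs of the roots of $H$, and $H_1$ does not vanish there. So for $h\in\mathcal H$ and $c\in\{0,1\}$, the set where $h=c$ is open and closed. Thus each $h\in\mathcal H$ is constant or omits $0$ and $1$. After refining, we may assume by Lemma~\ref{lem:steady} that all $h\in\mathcal H$ are steady, with
\[
\omega=1/(100N),\qquad\tau=\delta/(20N).
\]

The constants $0$ and $1$ are among the $r_i$, and the operation $r^*(u)=\overline{r(\bar u)}$ permutes the $r_i$. The functions $\rho_i=(r_i+r_i^*)/2$ are real, with $\rho_i(0)=\operatorname{Re}r_i(0)$. All the functions $\rho_i$, $\rho_i-\rho_j$ and $\rho_i-r_j$ belong to $\mathcal H$. For each number in $[0,1]$ that occurs as a value $\rho_i(0)$, choose one such $\rho_i$ and call it an \emph{anchor}. We order the anchors by their values at $0$. The first and last are the constants $0$ and $1$. A nonconstant anchor omits $0$ and $1$, so every anchor maps $[0,1]^{k-1}$ into $[0,1]$. By steadiness, anchors are bounded by $1.1$.

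\emph{Step 2: avoiding the roots.} Let $\rho$ be an anchor, let $\sigma\in[-1,1]$, and put
\[
\Delta=\min_j|\rho(0)+\sigma-r_j(0)|.
\]
Let $\zeta$ be a function on $U_k$, and suppose that
\begin{equation}\label{eq:avoid}
\Delta\ge\tau,\qquad\Delta\ge|\sigma|/(2N),\qquad|\zeta|\le\Delta/2 .
\end{equation}
We claim that no function $\rho+\sigma+\zeta-r_j$ has a zero. If $|\rho-r_j|\ge10$, this is clear, because $\Delta\le2$. Otherwise put $E=|\rho(0)+\sigma-r_j(0)|\ge\Delta$. Steadiness gives
\[
|\rho+\sigma+\zeta-r_j|\ge E-\omega(E+|\sigma|+\tau)-E/2\ge E\big(\tfrac12-\omega(2N+2)\big)>0 .
\]

\emph{Step 3: walls and charts.} Let $\rho,\rho'$ be consecutive anchors, and let $g=\rho'(0)-\rho(0)\in(0,1]$. Put $\lambda_j=\frac12(19/20)^j$, and let $J$ be the first index with $\lambda_J\le\tau$. As walls between $\rho$ and $\rho'$ we take the functions $\rho+\lambda(\rho'-\rho)$, where $\lambda$ runs through
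\[
0,\ \lambda_J,\ \dots,\ \lambda_1,\ \tfrac12,\ 1-\lambda_1,\ \dots,\ 1-\lambda_J,\ 1 .
\]
In total, this gives $O(N\log(1/\tau))$ walls over $\Phi$. For consecutive values $\lambda<\lambda'$, we must find a real holomorphic $\phi$ that is bounded by $2$, avoids all $r_j$, and is within $\delta$ of
\[
y=\rho+\big(\lambda+(\lambda'-\lambda)u_k\big)(\rho'-\rho).
\]
We treat the case $\lambda'\le1/2$ and use only $|u_k|<5$. The other case is symmetric, with $\rho$ and $\rho'$ exchanged and $u_k$ replaced by $1-u_k$.

Suppose that $\lambda g\ge\tau$. Then $\lambda'-\lambda=\lambda/19$ and $|\rho'-\rho-g|\le2\omega g\le g/100$. Put $\sigma=\lambda g\le g/2$. No $\operatorname{Re}r_j(0)$ lies strictly between $\rho(0)$ and $\rho'(0)$, so $\Delta\ge\sigma\ge\tau$. The function $\zeta=y-\rho-\sigma$ satisfies
\[
|\zeta|\le\sigma\big(\tfrac1{100}+\tfrac5{19}\cdot\tfrac{101}{100}\big)\le\sigma/2 .
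\]
So \eqref{eq:avoid} holds and $|y|\le2$. We take $\phi=y$.

Suppose that $\lambda g<\tau$. Then $\lambda'g\le2\tau$, so $|y-\rho|\le5\lambda'(g+\omega(g+\tau))\le11\tau$. Consider the $N+1$ points $\rho(0)+\sigma$ with $\sigma\in\{0,2\tau,\dots,2N\tau\}$. Each $r_j(0)$ is at distance less than $\tau$ from at most one of them. Hence one of these $\sigma$ satisfies \eqref{eq:avoid} with $\zeta=0$. We take $\phi=\rho+\sigma$. Then $|\phi|\le2$ and $|\phi-y|\le(11+2N)\tau\le\delta$.
\end{proof}

\subsection{Certificates on the cube}
A circuit can follow a cover one coordinate at a time. It never has to verify how the walls were chosen, since Lemma~\ref{lem:subdivide} applies to arbitrary walls.

\begin{proposition}\label{prop:dense}
Let $L\ge2$ be an integer, and let $P_1,\dots,P_s\in\RR[y_1,\dots,y_n]$ satisfy $s\le L$, $\deg P_i\le L$ and $\|P_i\|\le2^L$. Suppose that $\max_iP_i\ge0$ on $[0,1]^n$. Then, for any weights $y_1,\dots,y_n$, there is at cost $L^{O(1)}$ a partition of unity $\varphi_1,\dots,\varphi_s$ such that
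\[
0\le_{\varphi_i,2^{-L}}P_i(y)\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
We may assume that no $P_i$ is zero. Let $\delta=2^{-K}$ with $K=cL$, where the integer $c\ge2$ is chosen at the end. The implied constants below do not depend on $c$.

Take a $\delta$-cover for $H=\prod_iP_i$ as in Proposition~\ref{prop:cover}. The functions $2^{-2L-1}P_i\circ\Phi$ have no zeros and are bounded by $1/2$. After refining, they are steady with $\omega=(3/4)^n/10$ and $\tau=\delta$. There are $K^{O(1)}$ charts. We denote Taylor polynomials of degree $K$ by a tilde.

The point $\Phi(0)$ is within $\delta$ of the cube. So there is an index $i=i(\Phi)$ such that $v=P_i(\Phi(0))\ge-2^{O(L)}\delta$. By steadiness and \eqref{eq:cauchy},
\[
\|P_i\circ\Phi-v\|\le\tfrac1{10}\big(|v|+2^{2L+1}\delta\big),\qquad\|P_i\circ\Phi-P_i\circ\widetilde\Phi\|\le2^{O(L)}\delta .
\]
Applying (R3) to $P_i\circ\widetilde\Phi-v$, we find that every tuple $u$ of weights satisfies
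\begin{equation}\label{eq:chartpositive}
-2^{O(L)}\delta\preceq P_i(\widetilde\Phi(u)).
\end{equation}

Next we construct a partition of unity $(\psi_\Phi)$ and tuples of weights $u^\Phi$ such that
\begin{equation}\label{eq:follow}
y_k=_{\psi_\Phi,O(\delta)}\widetilde\Phi_k(u^\Phi)\qquad\text{for all }k .
\end{equation}
We follow the recursion in Definition~\ref{def:cover}. Suppose that $\psi$ and $u=(u_1,\dots,u_{k-1})$ have been constructed for a chart of dimension $k-1$ with walls $a_j$. Apply Lemma~\ref{lem:subdivide} to $y_k$ and the functions $\widetilde a_j(u)$, with $\eta=\delta$ and $B=O(1)$. Assign $\psi\psi_j$ and $(u,w_j)$ to the $j$-th new chart. By \eqref{eq:cauchy}, the polynomial $\widetilde\phi_j-(1-u_k)\widetilde a_{j-1}-u_k\widetilde a_j$ has norm $O(\delta)$. So (R1)--(R3) give \eqref{eq:follow}.

Using (R4), we replace the $y_k$ by the $\widetilde\Phi_k(u^\Phi)$ in each monomial of $P_i$, one factor at a time. The total error is $2^{O(L)}\delta$. Together with \eqref{eq:chartpositive}, this gives $-\psi_\Phi P_{i(\Phi)}(y)\preceq2^{O(L)}\delta$. Let $\varphi_i$ be the sum of the $\psi_\Phi$ with $i(\Phi)=i$. Then
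\[
-\varphi_iP_i(y)\preceq K^{O(1)}2^{O(L)}2^{-K},
\]
which is at most $2^{-L}$ if $c$ is large in terms of $n$. We have made $K^{O(1)}$ steps, each of cost $K^{O(1)}$.
\end{proof}

\section{Pólya's theorem for sparse polynomials in fixed dimension}\label{sec:sparse}

Let $f_1,\dots,f_s$, $m$, $d$ and $\eps$ be as in Theorem~\ref{thm:C}, and put $L=m+\log(2d/\eps)$. We work with a precision $\eta=2^{-K}$, where $K$ is chosen at the very end. An integer is \emph{short} if its absolute value is at most $2^{L^{O(1)}}$. The letter $\Gamma$ denotes a number of this size, which may change from line to line. \emph{These bounds never depend on $K$.} A \emph{monomial} is a function $ct^a$ with $c>0$ and short integer exponents. Each construction in this section has cost $(L+K)^{O(1)}$.

\subsection{Polyhedral cells}
Put $\kappa=5/4$, and let $T$ be the least integer with $\kappa^{-T}\le\eps/(100m)$. Consider the equations
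\[
g/g'=\kappa^{-l},\qquad0\le l\le T,
\]
where $g,g'$ are distinct terms of the same polynomial $|f_i|$. In the coordinates $\ln t$, they define an arrangement of $L^{O(1)}$ hyperplanes. The closures of its regions are called \emph{cells}. There are $L^{O(1)}$ cells. Given a cell $\Omega$, we write each of the equations above as $N_j=1$, where $N_j=(\kappa^lg/g')^{\pm1}$ and $N_j\ge1$ on $\Omega$.

\begin{lemma}\label{lem:cells}
There are a partition of unity $(\psi_\Omega)$, indexed by the cells, and nonzero weights $\theta_\Omega\preceq1-\eta$ with $\psi_\Omega(1-\theta_\Omega)\preceq\Gamma\eta$. Moreover, each $\Omega$ is defined by some of the inequalities $N_j\ge1$ for which $\theta_\Omega\preceq N_j$.
\end{lemma}

\begin{proof}
Start from the whole orthant, with $\psi=1$ and $\theta=1-\eta$, and insert the hyperplanes one at a time. Suppose that $N=1$ cuts a current cell in two. Put $a=N/(1+N)$ and $b=1/(1+N)$, and apply Lemma~\ref{lem:split} to $v=a-b$. Since $a+q=b+p$ and $a+b=1$, the weight $\theta_+=a/(a+q)$ satisfies
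\[
N-\theta_+=\frac{ap}{b(a+q)},\qquad1-\theta_+=\frac{2q}{1+p+q}.
\]
Hence $\theta_+\preceq N$ and $\chi(1-\theta_+)\preceq2\eta$. Assign $\psi\chi$ and $\theta\theta_+$ to the half where $N\ge1$. Symmetrically, assign $\psi(1-\chi)$ and $\theta b/(b+p)$ to the other half. Since $1-\theta\theta_+\preceq(1-\theta)+(1-\theta_+)$, each cut increases the bound on $\psi(1-\theta)$ by at most $2\eta$.
\end{proof}

We now fix a cell $\Omega$ and drop the index. For nonzero available functions, we write
\[
a\lesssim b\quad\text{if}\quad\theta^Pa\preceq b\ \text{ for a short integer }P\ge0,
\]
and $a\sim b$ if this holds in both directions. The exponents $P$ add up when such relations are multiplied or chained. The sum $(b^q-a^q)/(b-a)=\sum_{i<q}a^ib^{q-1-i}$ is available at cost $O(\log 2q)$, by repeated doubling. So $a\preceq b$ and $a^q\preceq b^q$ imply each other. In particular,
\begin{equation}\label{eq:roots}
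a\lesssim b\quad\Longleftrightarrow\quad a^q\lesssim b^q\qquad\text{for short }q\ge1 .
\end{equation}

\begin{lemma}\label{lem:monomial}
The following hold.
\begin{enumerate}
\item[(i)] If $M$ is a monomial with $M\ge1$ on $\Omega$, then $1\lesssim M$.
\item[(ii)] If $a\lesssim b$ and $a\preceq\Gamma$, then $a\le_{\psi,\Gamma\eta}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), linear programming duality gives $\ln M=\lambda_0+\sum_j\lambda_j\ln N_j$ with all $\lambda_j\ge0$. Here we use only $N_j$ with $\theta\preceq N_j$, and we may assume that their exponent vectors are linearly independent. By Cramer's rule, $\lambda_j=p_j/q$ for $j\ne0$, with short integers $p_j,q$. Thus
\begin{equation}\label{eq:farkas}
M^q=z\prod_jN_j^{p_j}\qquad\text{with a constant }z\ge1 .
\end{equation}
So $1\lesssim M^q$, and we conclude by \eqref{eq:roots}.

For (ii), we may assume that $P$ is a power of two. For any weight $w$ we have $2(1-w)-(1-w^2)=(1-w)^2$. Iterating this gives $1-\theta^P\preceq P(1-\theta)$. Hence $a-b\preceq(1-\theta^P)a\preceq\Gamma P(1-\theta)$. Now multiply by $\psi$.
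\end{proof}

\subsection{Coordinates on a cell}
For each $i$, let $g_i$ be the term of $|f_i|$ that is largest on $\Omega$. For a term $g$ of $|f_i|$, put $M_g=g/g_i$. We call $g$ \emph{small} if $M_g\le\kappa^{-T}$ on $\Omega$, and \emph{large} otherwise. If $g$ is large, then $\kappa^{-l-1}\le M_g\le\kappa^{-l}$ on $\Omega$ for some $0\le l<T$.

Among the exponent vectors of the $M_g$ with $g$ large, choose a basis of their span that has maximal volume. Multiplying the chosen $M_g$ by powers of $\kappa$, we get monomials $X_1,\dots,X_r$ with $r\le n$ and $1\le X_k\le\kappa$ on $\Omega$. Call $\beta\in[-1,1]^r$ \emph{admissible} if $q\beta\in\ZZ^r$ for a short $q\ge1$. By Cramer's rule and maximality, each large term satisfies
\begin{equation}\label{eq:large}
M_g=c_gX^{\beta_g}\quad\text{on }\RR^n_{>0},\qquad\text{with $\beta_g$ admissible and }\kappa^{-T-n}\le c_g\le\kappa^n .
\end{equation}
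We replace these fractional powers by truncated binomial series. For $|\beta|\le1$, put
\[
B_\beta(y)=\sum_{j\le K+2}\binom\beta j(y/4)^j,
\]
and for a vector $\beta$ put $B_\beta(y)=\prod_kB_{\beta_k}(y_k)$. Since $|\binom\beta j|\le1$, this polynomial differs from $\prod_k(1+y_k/4)^{\beta_k}$ by $O(\eta)$ on $[0,1]^r$.

\begin{lemma}\label{lem:coordinates}
There are weights $u_1,\dots,u_r$ with the following property. Let $\beta$ be admissible and let $M$ be a monomial. If $M\le X^\beta$ on $\Omega$, then $M\lesssim B_\beta(u)$. If $M\ge X^\beta$ on $\Omega$, then $B_\beta(u)\lesssim M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monomial}(i), there is a short power $\vartheta$ of $\theta$ with $\vartheta\preceq X_k$ and $\vartheta X_k\preceq\kappa$. Then
\[
u_k=\frac{\vartheta(X_k-\vartheta)}{\kappa-\vartheta^2}
\]
is a weight, and $\vartheta X_k=(1-u_k)\vartheta^2+u_k\kappa$. Therefore $\vartheta^2(1+u_k/4)\preceq\vartheta X_k\preceq1+u_k/4$. This says that $X_k\sim B_1(u_k)$.

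Fix $k$ and omit the argument $u_k$. For a number $|\alpha|\le1$ we have $\|B_\alpha-1\|\le1/3$, so $2/3\preceq B_\alpha\preceq4/3$ by (R3). Suppose that $\alpha$, $\alpha'$ and $\alpha+\alpha'$ lie in $[-1,1]$. The polynomial $B_\alpha B_{\alpha'}-B_{\alpha+\alpha'}$ has no terms of degree at most $K+2$. Its norm is therefore at most $\sum_{j>K+2}(j+1)4^{-j}\le\eta/4$. As $\theta\preceq1-\eta$, it follows that
\[
B_\alpha B_{\alpha'}\sim B_{\alpha+\alpha'}\qquad\text{with exponent }P=1 .
\]
For $1\le p\le q$, binary powering uses this $O(\log 2p)$ times and gives $B_{p/q}\sim B_{1/q}^p$ with exponent at most $p-1$. Also $B_{p/q}B_{-p/q}\sim B_0=1$. Hence $B_{p/q}^q\sim B_1^p\sim X_k^p$ whenever $q$ is short and $|p|\le q$.

Multiplying over $k$, we get $B_\beta(u)^q\sim X^{q\beta}$. Now apply Lemma~\ref{lem:monomial}(i) to the monomial $(X^{q\beta}/M^q)^{\pm1}$, and use \eqref{eq:roots}.
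\end{proof}

Not every point of $[1,\kappa]^r$ is a value of $X$ on $\Omega$, so we need inequalities that describe the image. Let $\Omega'$ be the enlarged cell on which \emph{all} the $N_j$ are at least $1/e$.

\begin{lemma}\label{lem:image}
There are a short integer $Q\ge1$ and a set $\mathcal E$ of $L^{O(1)}$ pairs $(\beta,c)$, with $\beta$ admissible and $\kappa^{-n}\le c\le\kappa^n$, such that:
\begin{enumerate}
\item[(i)] $X^\beta\ge c$ on $\Omega$ for all $(\beta,c)\in\mathcal E$;
\item[(ii)] if $z\in[1,\kappa]^r$ is not in $X(\Omega')$, then $c-z^\beta\ge\kappa^{-n}/Q$ for some $(\beta,c)\in\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cone of pairs $(\lambda,\mu)$, with $\lambda\ge0$ and $\mu\in\RR^r$, for which $X^\mu/\prod_jN_j^{\lambda_j}$ is a constant $c(\lambda,\mu)$. The vector $\mu$ is determined by $\lambda$, and $\lambda$ is subject to at most $n$ independent linear equations. So each extreme ray is determined by the support of $\lambda$, which has at most $n+1$ elements. By Cramer's rule, it is spanned by a short integer vector. Let $Q\ge1$ bound the entries of these generators. To each generator we associate the pair $(\beta,c)=(\mu/Q,\,c(\lambda,\mu)^{1/Q})$. Then (i) is clear, and it implies $c\le\kappa^n$.

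If $z\notin X(\Omega')$, Farkas' lemma gives a generator with $z^\mu<c(\lambda,\mu)e^{-\sum\lambda_j}$. Since $\sum\lambda_j\ge1$, we get $c>e^{1/Q}z^\beta$. So $c-z^\beta\ge z^\beta/Q\ge\kappa^{-n}/Q$. Pairs with $c<\kappa^{-n}$ never occur here, and we discard them.
\end{proof}

\subsection{The sparse Positivstellensatz}
We can now prove Theorem~\ref{thm:C}, and with it the upper bound in Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:sparse}
Suppose that for every $t\in\RR^n_{>0}$ there is an $i$ with $f_i(t)\ge\eps|f_i|(t)$. Then there is a subtraction-free circuit with $L^{O(1)}$ gates in which functions $h_0\ne0,h_1,\dots,h_s$ with $\sum_ih_if_i=h_0$ are available. If $s=1$, then $\sfc(f_1)\le L^{O(1)}$.
\end{theorem}

\begin{proof}
Write $f_i-\frac\eps2|f_i|=\sum_g\gamma_gg$, where $g$ runs over the terms of $|f_i|$ and $|\gamma_g|\le2$. Fix a cell $\Omega$. Put $\nu=\kappa^{-n}/(4Q)$, and define
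\[
P_i(y)=\sum_{g\text{ large term of }|f_i|}\gamma_gc_gB_{\beta_g}(y),\qquad R_{\beta,c}(y)=c-B_\beta(y)-\nu\quad\text{for }(\beta,c)\in\mathcal E .
\]

We first show that at every $y\in[0,1]^r$ one of these polynomials is positive, provided that $\eta\le1/\Gamma$ for a suitable $\Gamma$. Put $z_k=1+y_k/4$. If $z\notin X(\Omega')$, then Lemma~\ref{lem:image}(ii) gives a pair with $R_{\beta,c}(y)\ge3\nu-O(\eta)\ge2\nu$. Otherwise $z=X(t)$ for some $t\in\Omega'$. Choose $i$ with $f_i(t)\ge\eps|f_i|(t)$. Then $\sum_g\gamma_gM_g(t)\ge\eps/2$. Small terms satisfy $M_g(t)\le e\kappa^{-T}$, so together they contribute at most $\eps/16$. By \eqref{eq:large}, we get $P_i(y)\ge\eps/2-\eps/16-O(m\eta)\ge\eps/4$.

There are $L^{O(1)}$ of these polynomials. They have degree $O(K)$ and norm $O(m)$. We apply Proposition~\ref{prop:dense} to them and to the weights $u$ of Lemma~\ref{lem:coordinates}. At cost $(L+K)^{O(1)}$, we get a partition of unity with members $\varphi_i$ and $\varphi_{\beta,c}$ such that
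\begin{equation}\label{eq:cases}
0\le_{\varphi_i,\eta}P_i(u),\qquad0\le_{\varphi_{\beta,c},\eta}R_{\beta,c}(u).
\end{equation}

The cases indexed by $\mathcal E$ have negligible weight. Indeed, Lemmas~\ref{lem:image}(i), \ref{lem:coordinates} and~\ref{lem:monomial}(ii) give $c\le_{\psi,\Gamma\eta}B_\beta(u)$. Together with \eqref{eq:cases} and (R2), this yields $\nu\psi\varphi_{\beta,c}\preceq\Gamma\eta$. Since $1/\nu\le\Gamma$, we obtain
\begin{equation}\label{eq:negligible}
\psi\varphi_{\beta,c}\preceq\Gamma\eta .
\end{equation}

Now fix $i$, and consider the weights $w_g=g/|f_i|=M_gw_{g_i}$. If $g$ is large, then $M_g\sim c_gB_{\beta_g}(u)$ by \eqref{eq:large} and Lemma~\ref{lem:coordinates}. If $g$ is small, then $M_g\lesssim\kappa^{-T}$ by Lemma~\ref{lem:monomial}(i). We multiply by $w_{g_i}$ and apply Lemma~\ref{lem:monomial}(ii). This gives
\[
w_g=_{\psi,\Gamma\eta}c_gB_{\beta_g}(u)\,w_{g_i}\ \text{ for large }g,\qquad w_g\le_{\psi,\Gamma\eta}\kappa^{-T}\ \text{ for small }g .
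\]
Taking the combination with coefficients $\gamma_g$, we find
\[
w_{g_i}P_i(u)-2m\kappa^{-T}\ \le_{\psi,\Gamma\eta}\ \sum_g\gamma_gw_g=\frac{f_i}{|f_i|}-\frac\eps2 .
\]
By \eqref{eq:cases}, (R2) and the choice of $T$, it follows that
\begin{equation}\label{eq:local}
\psi\varphi_i\Big(\frac\eps4-\frac{f_i}{|f_i|}\Big)\preceq\Gamma\eta .
\end{equation}

Finally, let $\Psi_i$ be the sum of the functions $\psi\varphi_i$ over all cells. Summing \eqref{eq:negligible} gives $1-\sum_i\Psi_i\preceq\Gamma\eta$. Summing \eqref{eq:local} then gives
\[
\frac\eps4-\Gamma\eta\preceq\sum_i\frac{\Psi_i}{|f_i|}\,f_i .
\]
Since $\Gamma$ does not depend on $K$, we can choose $K=L^{O(1)}$ with $\Gamma\eta\le\eps/8$. Put $h_i=\Psi_i/|f_i|$. Then $h_0=\sum_ih_if_i$ is available and nonzero. We have used $L^{O(1)}$ constructions, each of cost $L^{O(1)}$. If $s=1$, then $h_1\ne0$ and $f_1=h_0/h_1$.
\end{proof}

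\subsection{Integer coefficients}
A circuit is \emph{constant-free} if its only constant is $1$. Such a circuit is a finite object, and whether it computes a given polynomial can be checked by randomized identity testing.

\begin{theorem}\label{thm:rational}
If the $f_i$ have integer coefficients of bit length at most $\ell$, then Theorem~\ref{thm:sparse} holds with a constant-free circuit with $(L+\ell)^{O(1)}$ gates.
\end{theorem}

\begin{proof}
Replace $L$ by $L+\ell$, and take $\eps$ and all error bounds to be powers of two. Call a rational number \emph{simple} if its bit length is $(L+K)^{O(1)}$. A positive simple number, and any short power of it, can be built from $1$ at cost $(L+K)^{O(1)}$. Other constants enter the proof in three places.

First, there are the coefficients of the Taylor polynomials in Proposition~\ref{prop:dense}. We round them to simple numbers, changing each polynomial by $O(\delta)$ in norm and keeping the walls $0$ and $1$. The proof used only that these polynomials are within $O(\delta)$ of the corresponding series.

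Second, there are the numbers $c_g$ and $c$. We replace each by a simple number that is at most as large and at least $1-\eta$ times as large. Lemma~\ref{lem:coordinates} still gives $M_g\sim c_gB_{\beta_g}(u)$ and $c\lesssim B_\beta(u)$, since $\theta\preceq1-\eta$. The polynomials $P_i$ and $R_{\beta,c}$ change by $O(m\eta)$, so their maximum stays positive.

Third, \eqref{eq:farkas} uses the constant $z-1$. It suffices to obtain $1-\eta\preceq z$ instead. The number $z$ is now a product of boundedly many short powers of simple numbers. We evaluate it by repeated squaring in binary floating point arithmetic with $K+L^{O(1)}$ digits, always rounding down. The result is a number $z'=\mu2^j\ge1-\eta$, where $\mu\in[1,2)$ is simple. Each rounding error is a nonnegative simple number times a power of two whose exponent has $(L+K)^{O(1)}$ bits. Hence $z'\preceq z$ at the required cost. If $j\ge0$, then $1\preceq2^j\preceq z'$. Otherwise $z'$ is itself simple. In both cases $1-\eta\preceq z$.
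\end{proof}

\begin{corollary}\label{cor:dense}
Let $f\in\ZZ[t_1,\dots,t_n]$ have degree at most $d$, where $d\ge2$, and coefficients of bit length at most $\ell$. If $f$ is a quotient of two nonzero polynomials with nonnegative coefficients, then it has a constant-free subtraction-free circuit with at most $(d\ell)^{C(n)}$ gates.
\end{corollary}

\begin{proof}
The case of one term is trivial. Otherwise $\eps(f)>0$ by Proposition~\ref{prop:degree}. The half-line $(-\infty,\eps(f)]$ is the set of $x$ such that $f-x|f|\ge0$ on $\RR^n_{>0}$. By quantifier elimination \cite[Theorem 14.16]{BPR}, it is described by sign conditions on integer polynomials in $x$ whose coefficients have bit length $\ell d^{O(n)}$. Its endpoint is a nonzero root of one of them. Hence $\log(1/\eps(f))\le\ell d^{O(n)}$, and Theorem~\ref{thm:rational} applies.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

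The following examples show the roles of strict copositivity, of the margin and of the dimension in Theorem~\ref{thm:A}.

\begin{example}
The polynomial $(t_1-1)^2+t_2$ is positive on $\RR^2_{>0}$, but its margin is zero. By Theorem~\ref{thm:lower}, it has no subtraction-free circuit of any size.
\end{example}

\begin{example}
For $d\ge3$, the polynomial $f=(2t-1)^2+t^d$ has four terms and bounded coefficients. It is strictly copositive with respect to its support. Evaluating at $t=1/2$ gives $\eps(f)\le2^{-d}$, so Theorem~\ref{thm:lower} gives $\sfc(f)\ge d/4-9$. Thus the margin cannot be removed from Theorem~\ref{thm:A}, and $d$ cannot be replaced by $\log d$ in Corollary~\ref{cor:dense}.
\end{example}

\begin{example}
Let $G$ be a graph on $n$ vertices with adjacency matrix $M$ and stability number $\alpha$. For an integer $1\le k\le n$, consider
\[
f=(2k+1)\,t^\top(I+M)\,t-2\,(t_1+\dots+t_n)^2 .
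\]
By the theorem of Motzkin and Straus \cite{MotzkinStraus}, the minimum of $t^\top(I+M)t$ on the standard simplex is $1/\alpha$. If $\alpha>k$, then $f$ is not copositive. If $\alpha\le k$, then $\eps(f)\ge1/(k(2k+1))$. Suppose that Theorem~\ref{thm:rational} held with a bound polynomial in $n$ as well. Then the coNP-complete property $\alpha\le k$ would have short proofs that can be checked in randomized polynomial time. So the dependence on $n$ is superpolynomial unless $\mathrm{coNP}\subseteq\mathrm{MA}$. We do not know whether $C(n)$ can be taken linear in $n$.
\end{example}

\section{Symanzik polynomials}\label{sec:symanzik}

Let $G$ be a Feynman diagram, possibly with massless particles. Let $\mathcal F$ be its second Symanzik polynomial, and let $A_G$ be the support of $\mathcal F$ for generic kinematics. Following \cite[Section 6]{BSTW}, the \emph{Euclidean region} is the set of kinematics for which $\mathcal F$ lies in the interior of $\cC_{A_G}$. By Theorem~\ref{thm:lower}, a subtraction-free circuit for $\mathcal F$ certifies the copositivity hypothesis of Borinsky's convergence theorem, as stated in \cite[Theorem 6.1]{BSTW}.

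\begin{corollary}
For every diagram $G$ there is a constant $C_G$ with the following property. If $\mathcal F$ lies in the interior of $\cC_{A_G}$, at distance $\Delta\|\mathcal F\|$ from its boundary, then $\sfc(\mathcal F)\le C_G\log(2/\Delta)$.
\end{corollary}

\begin{proof}
We have $\mathcal F-\Delta|\mathcal F|\in\cC_{A_G}$, so $\eps(\mathcal F)\ge\Delta$. Apply Theorem~\ref{thm:fixed} to each of the finitely many subsets of $A_G$.
\end{proof}

\begin{example}
For the banana diagram with three edges of unit mass,
\[
\mathcal F=(x_1+x_2+x_3)(x_1x_2+x_1x_3+x_2x_3)-s\,x_1x_2x_3,
\]
and the threshold is $s=9$. For $s=8.97$, the toric multiplier has to be raised to the power $232$, and the classical one to the power $596$ \cite[Section 6]{BSTW}. With $c_0=(s-3)/3=1.99$, we have
\[
\mathcal F=x_1(x_2^2-c_0x_2x_3+x_3^2)+x_2(x_1^2-c_0x_1x_3+x_3^2)+x_3(x_1^2-c_0x_1x_2+x_2^2).
\]
The recursion of Example~\ref{ex:running} gives $c_1\approx1.960$, $c_2\approx1.842$, $c_3\approx1.393$ and $c_4\approx-0.060$. Applying \eqref{eq:doubling} with $k=4$ to each summand, we obtain a subtraction-free circuit for $\mathcal F$ with $100$ gates.
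\end{example}

\end{document}
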